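\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ov}{\overline}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Family Bergman kernels and the mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ma--Zhang expansion for the curvature of direct images. It rests on the mean value property and on a division of formal series by the Kodaira Laplacian. It uses neither superconnections nor any earlier expansion of the Bergman kernel.
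\end{abstract}

\maketitle

\begin{center}
{\Large Noyaux de Bergman en famille et propri\'et\'e de la moyenne}
\end{center}
\vskip 3mm
{\bf R\'esum\'e}. Une d\'emonstration courte du th\'eor\`eme de Ma et Zhang sur la courbure des images directes est tir\'ee de la propri\'et\'e de la moyenne.
\vskip 5mm

Consider a holomorphic submersion $\pi:W\to S$ of compact complex manifolds, whose fibers $X$ have complex dimension $n$. Write $TX$ for the holomorphic tangent bundle of the fibers and $T_\bR X$ for the real one. Let $L$ and $E$ be holomorphic Hermitian bundles on $W$, with $L$ of rank one, and let $R^L,R^E$ be their Chern curvatures. Assume that
\begin{equation}\label{omega}
\omega=\frac{\sqrt{-1}}{2\pi}R^L
\end{equation}
is positive on each fiber. The fibers then carry the K\"ahler metric $g^{T_\bR X}=\omega(\cdot,J\cdot)$, with volume form $dv_X$ and nonnegative Laplacian $\Delta_X$. Let $R^{TX}$ be the Chern curvature of $TX$ over $W$, and let $\{w_j\}$ be a unitary frame of $TX$.

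For $p$ larger than some $p_0$, the spaces $H_p=H^0(X,L^p\otimes E)$ are the fibers of a holomorphic vector bundle on $S$. Let $P_p$ be the fiberwise orthogonal projection onto $H_p$. All kernels are taken with respect to $dv_X$. By the work of Tian \cite{T}, Catlin \cite{Ca} and Zelditch \cite{Z}, the Bergman kernel has an expansion
\begin{equation}\label{TYZ}
P_p(x,x)\sim p^n\big(b_0(x)+b_1(x)p^{-1}+\cdots\big).
\end{equation}
The computations of Lu \cite{Lu} and Wang \cite{W} identify $b_0,b_1$ with the first two Riemann--Roch densities for $\dim H_p$. In degree two, the Grothendieck--Riemann--Roch theorem gives
\begin{multline}\label{GRR}
c_1(H_p)=p^{n+1}\rk(E)\int_X\frac{c_1(L)^{n+1}}{(n+1)!}\\
+p^n\int_X\Big(c_1(E)+\frac{\rk(E)}2c_1(TX)\Big)\frac{c_1(L)^n}{n!}+\cO(p^{n-1}).
\end{multline}
Ma and Zhang found the pointwise statement behind \eqref{GRR}. They announced it in \cite{MZ07} and published the proof in \cite{MZ23}. This note gives a simpler proof.

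The statement involves a smooth splitting $TW=T^HW\oplus TX$. Let $U^H$ be the horizontal lift of a vector field $U$ on $S$, and let $P^{TX}$ be the vertical projection. For a form $\alpha$ on $W$, let $\alpha^{(i)}$ be its part of horizontal degree $i$. The flow of $U^H$ maps fibers to fibers, so the Lie derivative $\cL_{U^H}$ acts on tensors along the fibers. Put
\begin{equation}\label{T}
\begin{gathered}
T(U^H,V^H)=-P^{TX}[U^H,V^H],\qquad
T(U^H,\cdot)|_X=\tfrac12(g^{T_\bR X})^{-1}\cL_{U^H}g^{T_\bR X},\\
\bk(U^H)=\tfrac12(\cL_{U^H}dv_X)/dv_X=\tfrac12\Tr\, T(U^H,\cdot)|_X .
\end{gathered}
\end{equation}
The two-form $T$ and the one-form $\bk$ are set to zero on the fibers. If $\nabla$ is the Chern connection of $L^p\otimes E$, then $H_p$ has a holomorphic connection and a Hermitian connection, given respectively by
\begin{equation}\label{conn}
\nabla^{H^0(X,L^p\otimes E)}_U=P_p\nabla_{U^H}P_p,\qquad
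\nabla^{\Ker(D_p)}_U=P_p\big(\nabla_{U^H}+\bk(U^H)\big)P_p .
\end{equation}
One speaks of a K\"ahler fibration \cite{BGS} when
\begin{equation}\label{KF}
T^HW\ \text{is the $\omega$-orthogonal complement of the fibers.}
\end{equation}
Then $\bk=0$, and both connections are the Chern connection of $H_p$.

\begin{thm}[Ma--Zhang]\label{main}
Let $R_p$ be the curvature of either connection in \eqref{conn}. There are smooth sections $b_{2,r}$ of $\pi^*\Lambda^2(T^*_\bR S)\otimes\End(E)$ such that, for all $k,l\in\bN$ and $p>p_0$,
\begin{equation}\label{exp}
\Big|p^{-n-1}R_p(x,x)-\sum_{r=0}^kb_{2,r}(x)p^{-r}\Big|_{\cC^l(W)}\leqslant C_{k,l}\,p^{-k-1}.
\end{equation}
Each $b_{2,r}$ is a universal polynomial in the covariant derivatives along the fiber of $R^L$ of order $\leqslant2r$, of $T$ of order $\leqslant 2r-1$, and of $R^{TX},R^E$ of order $\leqslant2r-2$. For the second connection it also involves those of $d\bk$ of order $\leqslant2r-2$. In both cases
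\begin{equation}\label{b0}
b_{2,0}=-2\pi\sqrt{-1}\,\frac{(\omega^{n+1})^{(2)}}{(n+1)(\omega^n)^{(0)}}\Id_E .
\end{equation}
Set $\Theta=\frac12\Tr R^{TX}+R^E$, and $U_\alpha=\partial/\partial s_\alpha$ in holomorphic coordinates on $S$. Under \eqref{KF},
\begin{equation}\label{b1}
b_{2,1}=\frac{(\Theta\wedge\omega^n)^{(2)}}{(\omega^n)^{(0)}}
+\frac{\sqrt{-1}}4\sum_{\alpha,\beta}\Delta_X\big(\omega(U^H_\alpha,\ov U^H_\beta)\big)\,ds_\alpha\wedge d\ov s_\beta .
\end{equation}
\end{thm}

This is Theorem 0.1 of \cite{MZ07}, with two differences from the arXiv text. The bound $2r-2$ appears there as the weaker $2r-1$. Also, formula (0.15) there omits the factor $n+1$ of \eqref{b0}. That is a misprint: the explicit formula (0.18) of the same text agrees with \eqref{b0}, and the factor is needed to recover \eqref{GRR} by taking the trace and integrating over $X$.

The proof of Ma and Zhang passes through the curvature of Bismut's superconnection \cite{B} and the localization, rescaling and resolvent technique of \cite{DLM,MM}. A second approach starts from the Gauss formula for the curvature of a subbundle, or from Berndtsson's version of it, and inserts known asymptotics of Bergman kernels or Toeplitz operators. It has been followed for particular families, or for the trace of the curvature, by Foth--Uribe \cite{FU}, Charles \cite{Ch}, Berndtsson \cite{Be}, Wan--Zhang \cite{WZ} and Engli\v s--Zhang \cite{EZ}.

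We also start from the Gauss formula, but we need no kernel asymptotics as input. The mean value property gives an explicit Gaussian section $v$ such that $R_p(x,x)$ is read off from $(R_pv)(x)$. A single division of formal series, $a=f+\Box b$, shows that both the Bergman projection and the Green operator act on such sections through their Taylor series at $x$. Since the division is carried out to all orders, every estimate may lose a fixed power of $p$, and the ordinary elliptic estimate is enough. The expansion, the count of derivatives and the two coefficients then come from one formal series.

Several ingredients are borrowed from proofs of \eqref{TYZ}. Polynomials with a cutoff are the basis of Tian's peak sections \cite{T}. Lemmas \ref{division} and \ref{mean} are one-point counterparts of the negligible amplitudes and the local reproducing formula of Berman--Berndtsson--Sj\"ostrand \cite{BBS}. Formal perturbations of the Fock model are used in \cite{MM,HKSX,CLL}, and the grading of the series is that of Fedosov \cite{F}.

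\medskip
{\bf The curvature as a fiberwise operator.}
Write $P=P_p$. Let $\Box=\db^*\db$ act on sections of $L^p\otimes E$ along the fibers, and let $G$ be its Green operator, so that
\begin{equation}\label{green}
\Box G=G\Box=1-P,\qquad \Box P=P\Box=0,\qquad GP=PG=0 .
\end{equation}
We use two standard facts. By the Bochner--Kodaira--Nakano formula, the nonzero spectrum of $\Box$ lies in $[2\pi p-C,\infty)$, with $C$ independent of $p$ and of the fiber \cite[Theorem 1.5.5]{MM}. Since $\Ker\Box$ has constant rank, $P$ and $G$ depend smoothly on the point of $S$ \cite{KS}. Finitely many values of $p$ affect only the constants in \eqref{exp}, so we assume that $\|G\|\leqslant1$ on $L^2$. Applying a derivation $A\mapsto A'$ to \eqref{green} and to $P^2=P$ gives
\begin{equation}\label{der}
P'=-G\Box'P-P\Box'G,\qquad G'=-G\Box'G-GP'-P'G .
\end{equation}

Let $\theta=0$ for the first connection and $\theta=\bk$ for the second. The curvature of $\nabla+\theta$ is $\rho=pR^L+R^E+d\theta$. Put $D_U=\nabla_{U^H}+\theta(U^H)$, $\Box_U=[D_U,\Box]$ and
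\begin{equation}\label{Om}
\Omega(U,V)=[D_U,D_V]-D_{[U,V]}=\rho(U^H,V^H)-\nabla_{T(U^H,V^H)} .
\end{equation}
As $P[D_U,P]P=0$, we have $PD_UPD_VP=PD_UD_VP+P[D_U,P][D_V,P]P$. With \eqref{der}, this yields the Gauss formula
\begin{equation}\label{gauss}
R_p(U,V)=P\big(\Omega(U,V)+\Box_UG^2\Box_V-\Box_VG^2\Box_U\big)P .
\end{equation}

To find $\Box_U$, write $\Box u=-\dive(Q\nabla u)$, where $Q=\sum_j\ov w_j\otimes w_j$ is contracted with $\nabla u$ in its first factor. Extend $D_U$ to tensors along the fibers by the Lie derivative. Put $\rho_U=\rho(U^H,\cdot)|_X$ and $Q_U=\cL_{U^H}Q$, and let $d^X$ be the differential along the fibers. By the definitions of $\rho$ and $\bk$, we have $[D_U,\nabla]=\rho_U$, while $[D_U,\dive]$ is contraction with $\rho_U+2d^X(\bk(U^H))$. Hence
\begin{equation}\label{boxU}
\Box_Uu=-\dive\big(Q_U\nabla u+Q\rho_Uu\big)-\big(\rho_U+2d^X(\bk(U^H))\big)(Q\nabla u).
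\end{equation}
The symmetric and skew parts of $Q$ are constant multiples of the inverses of $g^{T_\bR X}$ and $\omega|_X$. By Cartan's formula,
\begin{equation}\label{cartan}
\cL_{U^H}(\omega|_X)=d^X\big(\omega(U^H,\cdot)|_X\big).
\end{equation}
Thus $Q_U$ is linear in $T$ and in the first derivatives of $R^L$ along the fiber.

\medskip
{\bf Polynomial bounds.}
A \emph{word} is a product of operators of five kinds: multiplication by $p$, a smooth section of $\End(E)$ on $W$, $\nabla_Z$ for a vertical vector field $Z$, $P$ and $G$. Sums of words in the first three kinds will be called differential operators. By \eqref{gauss} and \eqref{boxU}, $R_p(U,V)$ is a sum of words ending in $P$. Let $|\cdot|_m$ and $\|\cdot\|_m$ be the $\cC^m$ and Sobolev norms on a fiber, defined with $\nabla$. All constants below are uniform over $S$.

\begin{lemma}\label{crude}
For each word $A$ and each $m$ there is $\nu$ such that $|Au|_m\leqslant Cp^\nu|u|_\nu$. If $A$ contains a factor $P$, then each norm $|A(x,x)|_{\cC^l(W)}$ grows at most polynomially in $p$.
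\end{lemma}

\begin{proof}
In fixed unitary local frames of $L$ and $E$ we have $\nabla=d+p\Gamma^L+\Gamma^E$. So our norms agree with those of the charts up to powers of $p$, and $\Box$ is a fixed elliptic operator plus a first order operator with coefficients polynomial in $p$. The usual elliptic estimate, followed by interpolation to absorb $\|u\|_{m+1}$, gives
\[
\|u\|_{m+2}\leqslant Cp^{\nu}\big(\|\Box u\|_m+\|u\|_m\big)
\]
for some $\nu=\nu(m)$. Starting from $\|P\|,\|G\|\leqslant1$, induction and \eqref{green} give polynomial bounds for $P:L^2\to H^{2m}$ and $G:H^{2m}\to H^{2m}$. The first claim follows by Sobolev embedding.

Let $A=A_1PA_2$, and let $\delta_x$ be evaluation at $x$. The adjoint $A_2^*$ is a sum of words, so $\delta_xA_1P$ and $\delta_xA_2^*P$ are polynomially bounded on $L^2$. This bounds $A(x,x)=(\delta_xA_1P)(\delta_xA_2^*P)^*$. If $Y$ is a vertical field or a horizontal lift, differentiation under the fiber integral gives
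\[
\nabla_Y\big(A(x,x)\big)=[\nabla_Y,A](x,x)-\frac{\cL_Ydv_X}{dv_X}\,A(x,x).
\]
By \eqref{der} and $[\nabla_Y,\nabla_Z]=\nabla_{[Y,Z]}+(pR^L+R^E)(Y,Z)$, the commutator is again a sum of words containing $P$. Induction on $l$ ends the proof.
\end{proof}

\medskip
{\bf Formal series at a point.}
Fix $x\in W$ and an integer $M\geqslant5$. On the fiber through $x$, choose holomorphic coordinates $z$ centered at $x$, a holomorphic frame $\sigma$ of $L$, and a holomorphic frame of $E$ with metric matrix $h$. Write
\[
|\sigma|^2=e^{-2\pi(|z|^2+\psi)},\qquad\lambda=2\pi p .
\]
We make these choices normal to order $M$ in the sense of Bochner \cite{Bo}. This means that, up to order $M$, the Taylor series of $\psi$ contains only monomials $z^\alpha\ov z^\beta$ with $|\alpha|,|\beta|\geqslant2$, and that of $h-1$ only monomials with $|\alpha|,|\beta|\geqslant1$. Such choices come from a finite atlas by polynomial changes of coordinates and frames. They are therefore available on a ball of fixed radius, with bounds on all derivatives that are uniform in $x$. Shrink the ball so that $|\psi|\leqslant|z|^2/2$, and fix a radial cutoff $\chi$ supported in it and equal to $1$ near $0$.

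The fiber metric has matrix $g=(\delta_{jk}+\partial_j\db_k\psi)$, and $dv_X=\det g\,dv_0$ with $dv_0=\prod_j\sqrt{-1}\,dz_j\wedge d\ov z_j$. In our frames,
\begin{equation}\label{local}
\Box=-\sum_{j,k}g^{\ov kj}\nabla_j\db_k,\qquad
\nabla_j=\partial_j-\lambda\ov z_j-\lambda\partial_j\psi+h^{-1}\partial_jh .
\end{equation}

For $i\in\bZ$, give the monomial $\lambda^{-i}z^\alpha\ov z^\beta$ the \emph{degree} $2i+|\alpha|+|\beta|$. Let $\cA$ be the space of formal series $a=\sum_{d\geqslant d_0}a_d$, where $d_0\in\bZ$ and $a_d$ is a finite sum of monomials of degree $d$ with coefficients in $E_x$. Differential operators act on $\cA$ through the Taylor series of their coefficients. A series $a$ defines a sequence $[a]$ of smooth sections on the whole fiber,
\[
[a]_N=\chi\sum_{d\leqslant N}a_d\,\sigma^p .
\]
For two sequences of sections depending on $p$, write $u\approx u'$ if for all $m,\nu$ we have $|u_N-u'_N|_m=\cO(p^{-\nu})$ for every sufficiently large $N$. By Lemma \ref{crude}, words preserve this relation. In the series that we use, each term $a_d$ will be a fixed polynomial in finitely many Taylor coefficients of the data, so all estimates are uniform in $x$.

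For $0\leqslant t\leqslant1$ we have $e^{t\lambda\psi}|\sigma^p|\leqslant e^{-\lambda|z|^2/4}$. Let $q$ be a monomial of degree $d$, and let $\varphi$ be smooth, independent of $p$ and supported in the ball. Since $|z|^ke^{-\lambda|z|^2/4}=\cO(\lambda^{-k/2})$ and each derivative costs at most a factor $p$,
\begin{equation}\label{size}
|\varphi\,q\,e^{t\lambda\psi}\sigma^p|_m=\cO(p^{m-d/2}).
\end{equation}
The left side is exponentially small if $\varphi$ vanishes near $0$. Let $A$ be a differential operator. By Taylor's formula, $A[a]_N-[Aa]_N$ is a finite sum of terms $\varphi q\sigma^p$ in which either $\varphi$ contains a derivative of $\chi$, or $q$ has degree at least $N-C_A$. Therefore
\begin{equation}\label{diff}
A[a]\approx[Aa].
\end{equation}
The main step is to extend \eqref{diff} to $P$ and $G$.

\begin{lemma}\label{division}
Every $a\in\cA$ can be written, by an explicit linear procedure, as
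\[
a=f+\Box b,\qquad f,b\in\cA,\quad f\ \text{independent of }\ov z .
\]
Define $Pa=f$ and $Ga=b-Pb$. Then $P[a]\approx[Pa]$ and $G[a]\approx[Ga]$. Consequently \eqref{diff} holds for every word $A$.
\end{lemma}

\begin{proof}
Put $\Delta_0=\sum_j\partial_j\db_j$ and $\Box_0=\lambda\sum_j\ov z_j\db_j-\Delta_0$. The operator $\Box_0$ has degree $-2$, and by \eqref{local}, $\Box-\Box_0$ does not lower degrees. A monomial $q$ with $k\geqslant1$ factors $\ov z_j$ satisfies
\begin{equation}\label{rec}
q=\Box_0\frac{q}{k\lambda}+\frac{\Delta_0q}{k\lambda},
\end{equation}
and the last term has only $k-1$ such factors. By induction on $k$, the lowest term of $a$ is $a_d=f_d+\Box_0b_{d+2}$, with $f_d$ independent of $\ov z$. Then $a-f_d-\Box b_{d+2}$ starts in degree $>d$, and we repeat.

By \eqref{diff}, $[a]\approx[f]+\Box[b]$ and $\Box[f]\approx0$. Now \eqref{green} gives
\begin{align*}
P[a]&\approx P[f]=[f]-G\Box[f]\approx[f],\\
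G[a]&\approx G^2\Box[f]+(1-P)[b]\approx[b-Pb],
\end{align*}
where the last step applies the first line to $b$.
\end{proof}

\begin{lemma}\label{mean}
For $\eta\in E_x$, let $\widehat v\in\cA$ be the Taylor series of $p^ne^{\lambda\psi}(\det g)^{-1}h^{-1}\eta$. If $A$ is a sum of words ending in $P$, then
\begin{equation}\label{formula}
A(x,x)\eta\sim(A\widehat v)|_{z=0}
\end{equation}
as an asymptotic series in integer powers of $p$, uniformly for $x\in W$ and $|\eta|\leqslant 1$.
\end{lemma}

\begin{proof}
The series of $\lambda\psi$ starts in degree $2$, so $\widehat v$ does lie in $\cA$. Put
\[
v=\chi\,p^ne^{\lambda\psi}(\det g)^{-1}h^{-1}\eta\,\sigma^p .
\]
Taylor's formula, with the integral remainder for the exponential, and \eqref{size} give $v\approx[\widehat v]$. Let $u\in H_p$, and write $u=f\sigma^p$ on the ball. As $f$ is holomorphic and $\chi$ is radial, the mean value property gives
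\[
\langle u,v\rangle_{L^2}=p^n\int\chi\,\langle f(z),\eta\rangle\, e^{-\lambda|z|^2}dv_0=\kappa_p\langle f(0),\eta\rangle,
\]
where $\kappa_p=p^n\int\chi e^{-\lambda|z|^2}dv_0=1+\cO(p^{-\infty})$. Identify $L^p_x$ with $\bC$ by the unit vector $\sigma^p(x)$. The identity then says that $Pv=\kappa_pP(\cdot,x)\eta$. Hence $\kappa_pA(x,x)\eta=(Av)(x)$, and $Av\approx[A\widehat v]$ by Lemma \ref{division}.
\end{proof}

\medskip
{\bf Proof of the expansion.}
By \eqref{gauss} and Lemma \ref{mean}, $R_p(x,x)$ has a uniform asymptotic expansion in integer powers of $p$. Its coefficients do not depend on the chart. Each is computed from finitely many Taylor coefficients, of orders bounded independently of $M$. To describe one of them we may thus take $M$ large and argue as if the chart were normal to all orders.

Assign \emph{weight} $0$ to $R^L$, weight $1$ to $T$, and weight $2$ to $R^{TX}$, $R^E$ and $d\theta$. Each covariant derivative along the fiber adds $1$. We claim that the $k$-th ordinary derivatives at $0$ of a tensor of weight $w$ are universal polynomials of weight $k+w$ in the components at $x$ of these tensors and their covariant derivatives. We claim the same, with $w=1$, for the connection matrices $\Gamma$ of $E$ and $TX$ on the fiber. Both claims follow by induction on $k$. Indeed, an ordinary derivative of a tensor is a covariant derivative plus terms linear in $\Gamma$ and in the conjugate matrix for $\ov{TX}$. The series of $\Gamma$ has no term independent of $\ov z$, and $\db\Gamma$ is the curvature.

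Now give $\lambda$ weight $2$, and give $z_j,\ov z_j$ weight $-1$. From $\partial h=h\Gamma$, its analogue for $g$, and $\partial\db\psi=g-1$, the series of $h$, $g$ and $\lambda\psi$ are universal and homogeneous of weight $0$. So $\widehat v$ has weight $2n$, $\nabla$ has weight $1$, and $\Box$ has weight $2$. The procedure \eqref{rec} respects weights, so the formal $P$ and $G$ have weights $0$ and $-2$. By \eqref{Om}, $\Omega$ has weight $2$. The tensors $Q_U$ and $\bk(U^H)$ have weight $1$, so $\Box_U$ has weight $3$ by \eqref{boxU}.

By \eqref{gauss}, $R_p(U,V)\widehat v$ therefore has weight $2n+2$. At $z=0$, the coefficient $b_{2,r}$ of $p^{n+1-r}$ is a universal polynomial of weight $2r$. It vanishes for $r<0$, it is smooth on $W$, and it contains only the derivatives allowed in Theorem \ref{main}.

Let $\varepsilon_k$ be the difference inside the norm in \eqref{exp}. We have shown that $|\varepsilon_K|_{\cC^0}=\cO(p^{-K-1})$ for every $K$. Lemma \ref{crude} gives $|\varepsilon_K|_{\cC^{2l}}=\cO(p^\nu)$ with $\nu$ independent of $K$. The interpolation inequality
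\[
|\varepsilon|^2_{\cC^l(W)}\leqslant C|\varepsilon|_{\cC^0(W)}|\varepsilon|_{\cC^{2l}(W)}
\]
then gives $|\varepsilon_K|_{\cC^l}=\cO(p^{-k-1})$ for large $K$. The same bound holds for $\varepsilon_k-\varepsilon_K$, and \eqref{exp} follows.

\medskip
{\bf The first coefficient.}
By its construction, the formal $P$ fixes series independent of $\ov z$ and does not lower degrees, while $G$ raises degrees by at least $2$. Let $P_0$ and $G_0$ be their parts of degrees $0$ and $2$. For a polynomial $q$ in $z,\ov z$, \eqref{rec} gives
\begin{equation}\label{rules}
\begin{aligned}
&P_0q=\frac{\Delta_0^kq}{k!\,\lambda^k}&&\text{if $q$ has bidegree $(k,k)$},\\
&P_0q=0,\quad G_0q=\frac q{k\lambda}&&\text{if $q$ has bidegree $(0,k)$, $k\geqslant1$}.
\end{aligned}
\end{equation}
Write $O_d$ for a series of degree $\geqslant d$, and take $w_j=\partial_j$ at $x$. Let $\psi_4$ and $h_2$ be the Taylor terms of $\psi$ and $h$ of bidegrees $(2,2)$ and $(1,1)$. Then $\widehat v=p^n(1+\lambda\psi_4-\Delta_0\psi_4-h_2+O_3)\eta$, so
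\begin{equation}\label{Pv}
P\widehat v=p^n\Big(1+\frac\gamma\lambda+O_3\Big)\eta,\qquad
\gamma=-\tfrac12\Delta_0^2\psi_4-\Delta_0h_2=\sum_j\Theta(w_j,\ov w_j).
\end{equation}
The last equality uses $\Tr R^{TX}=\db\partial\log\det g$ and $R^E=\db(h^{-1}\partial h)$.

Write $U^H=\widetilde U+Z$ and $V^H=\widetilde V+Z'$, where $\widetilde U,\widetilde V$ are $\omega$-orthogonal to the fiber and $Z,Z'$ are vertical. Let $Z=\sum_j(Z_jw_j+Z_{\ov j}\ov w_j)$ at $x$, and similarly for $Z'$. Since $pR^L(w_j,\ov w_k)=\lambda\delta_{jk}$, the lowest part of \eqref{boxU}, of degree $-3$, is
\[
\lambda\sum_j\big(Z_j(\lambda\ov z_j-\partial_j)+Z_{\ov j}\db_j\big).
\]
By \eqref{rules}, $G^2\Box_V\eta=\sum_jZ'_j\ov z_j\eta+O_2$, and then $P\Box_UG^2\Box_V\eta=\lambda\sum_jZ_{\ov j}Z'_j\eta+O_{-1}$. The lowest part of $\Omega(U,V)$ is $pR^L(U^H,V^H)(x)$. Thus
\begin{align*}
b_{2,0}(U,V)&=R^L(U^H,V^H)+2\pi\sum_j(Z_{\ov j}Z'_j-Z'_{\ov j}Z_j)\\
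&=R^L(U^H,V^H)-R^L(Z,Z')=R^L(\widetilde U,\widetilde V).
\end{align*}
This is \eqref{b0}, because $\omega^{n+1}(U^H,V^H,\cdot)|_X=(n+1)\,\omega(\widetilde U,\widetilde V)\,\omega^n|_X$.

\medskip
{\bf The second coefficient.}
Assume \eqref{KF}. Then $R_p$ is a Chern curvature, so both sides of \eqref{b1} have type $(1,1)$. By polarization it suffices to evaluate them on $(U,\ov U)$ with $U=\partial/\partial s_1$. Extend $z$ to holomorphic coordinates $(s,z)$ on $W$, and put
\begin{gather*}
Y=U^H=\frac\partial{\partial s_1}+\sum_jY^j\partial_j,\qquad c=-\sqrt{-1}\,\omega(Y,\ov Y),\\
\xi=[Y,\ov Y],\qquad\mu_{jk}=\db_kY^j(x),\qquad|\mu|^2=\sum_{j,k}|\mu_{jk}|^2 .
\end{gather*}
The field $\xi$ is vertical. From $d\omega(Y,\ov Y,\db_k)=0$ we get $\omega(\xi,\db_k)=\db_k(\omega(Y,\ov Y))$, so the $\partial_j$-component of $\xi$ is
\begin{equation}\label{xi}
-\ov Y(Y^j)=\xi^j=\sum_kg^{\ov kj}\db_kc .
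\end{equation}

In the first term of \eqref{gauss} we have $\Omega(U,\ov U)=\lambda c+R^E(Y,\ov Y)+\nabla_\xi$. By \eqref{local}, \eqref{Pv} and \eqref{xi},
\[
\Omega(U,\ov U)P\widehat v=p^n\Big(\lambda\Big(c-\sum_j\ov z_j\db_jc\Big)+c\gamma+R^E(Y,\ov Y)+O_1\Big)\eta .
\]
In $c-\sum_j\ov z_j\db_jc$ the Taylor terms of bidegrees $(0,1)$ and $(1,1)$ cancel. Those of bidegrees $(1,0)$ and $(2,0)$ are fixed by $P$ and vanish at $0$. That of bidegree $(0,2)$ is killed by $P_0$. So this term contributes $c\gamma+R^E(Y,\ov Y)$ to $b_{2,1}(U,\ov U)$.

For the other two terms, note that $\rho_U=R^E(Y,\cdot)|_X$ does not contain $p$, and that $Q_U$ is symmetric by \eqref{cartan}. Since $Q=\sum g^{\ov kj}\db_k\otimes\partial_j$ and $[Y,\partial_j]\in TX$, the second factor of $Q_U$ lies in $TX$. By symmetry so does the first. As $[Y,\db_k]=-\sum_j\mu_{jk}\partial_j$ at $x$, we find
\[
Q_U(x)=-\sum_{j,k}\mu_{jk}\,\partial_j\otimes\partial_k,\qquad\mu_{jk}=\mu_{kj}.
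\]
Also $Q_{\ov U}=\ov{Q_U}$, because $\ov Q$ is the transpose of $Q$. The lowest parts of $\Box_U$ and $\Box_{\ov U}$ thus have degree $-2$, and are respectively
\[
\sum_{j,k}\mu_{jk}(\partial_j-\lambda\ov z_j)(\partial_k-\lambda\ov z_k),\qquad
\sum_{j,k}\ov\mu_{jk}\db_j\db_k .
\]
By \eqref{rules}, $G^2\Box_U\eta=\frac14\sum\mu_{jk}\ov z_j\ov z_k\eta+O_3$. Hence $\Box_{\ov U}G^2\Box_U\eta=\frac12|\mu|^2\eta+O_1$, whereas $\Box_UG^2\Box_{\ov U}\eta=O_1$. Altogether,
\begin{equation}\label{b1mu}
b_{2,1}(U,\ov U)=c\gamma+R^E(Y,\ov Y)-\tfrac12|\mu|^2 .
\end{equation}

We eliminate $|\mu|^2$ by a computation familiar from families of K\"ahler--Einstein metrics \cite{S}. Let $\ell=\log\det g$, now as a function of $(s,z)$. The equation $\cL_Ydv_X=0$ reads $Y\ell=-\sum_j\partial_jY^j$. We have $\Tr R^{TX}=d\partial\ell$ and $\partial_j\ell(x)=0$. Using \eqref{xi}, we obtain at $x$
\begin{align*}
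\Tr R^{TX}(Y,\ov Y)&=-\ov Y(Y\ell)=\sum_j\partial_j\big(\ov Y(Y^j)\big)-\sum_{j,k}\ov\mu_{kj}\mu_{jk}\\
&=-\Delta_0c-|\mu|^2=\tfrac12\Delta_Xc-|\mu|^2 .
\end{align*}
So \eqref{b1mu} becomes
\[
b_{2,1}(U,\ov U)=\Theta(Y,\ov Y)+c\gamma-\tfrac14\Delta_Xc .
\]
Finally, $\omega$ has no mixed component, and $n\,\Theta\wedge\omega^{n-1}=-\sqrt{-1}\,\gamma\,\omega^n$ on the fiber. Hence $\Theta(Y,\ov Y)+c\gamma$ is the value on $(U,\ov U)$ of the first term of \eqref{b1}, and $-\frac14\Delta_Xc$ is that of the second. This proves Theorem \ref{main}.\qed

\medskip
{\it Remark}. With $A=P$ in \eqref{formula}, the same argument proves \eqref{TYZ} in $\cC^l(W)$, and \eqref{Pv} gives $b_0=\Id_E$ and $b_1=\gamma/2\pi$. The proof uses holomorphic coordinates on the fibers, so it does not cover the extension to symplectic fibers that Ma and Zhang mention after their theorem.

\end{document}
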